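# The Burer–Monteiro method at the sharp rank, for every cost matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau(p)=p(p+1)/2$. Cifuentes proved that the width-$p$ Burer–Monteiro factorization of a semidefinite program has no spurious second-order critical points if the cost is generic and $\tau(p)>m'$, where $m'$ counts independent active constraints. We lower the threshold to $\tau(p)+p>m'$, which is optimal, and give the sharp bound on the codimension of the exceptional costs. We then remove genericity. After a small concave term is added to the objective, all approximate second-order critical points are nearly optimal, for every cost and with polynomial tolerances. This gives a deterministic, worst-case polynomial guarantee at the sharp width, with no constraint qualification and no feasible starting point. We also show that a small Gaussian perturbation of the cost cannot replace the concave term at this width.

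## 1. Setting and previous results

Write $\mathbb S^n$ for the symmetric $n\times n$ matrices, $\langle A,B\rangle=\operatorname{tr}(A^TB)$, and $\|\cdot\|$ for the Frobenius or Euclidean norm. Let $\mathcal A(X)=(\langle A_i,X\rangle)_{i\le m}$, and assume that

$$\mathcal X=\{X\succeq0:\ \langle A_i,X\rangle=b_i\ (i\le m_1),\ \ \langle A_i,X\rangle\ge b_i\ (m_1<i\le m)\}$$

is nonempty. The semidefinite program and its Burer–Monteiro factorization are

$$\text{(SDP)}\ \ \min_{X\in\mathcal X}\langle C,X\rangle,\qquad\quad \text{(BM)}\ \ \min_{Y\in\mathbb R^{n\times p},\ YY^T\in\mathcal X}\langle C,YY^T\rangle .$$

For $X\in\mathcal X$, let $\mathcal L(X)$ be the span of the $A_i$ that are active at $X$. Put

$$m'=\max_{X\in\mathcal X}\dim\mathcal L(X)\le m,\qquad k=\tau(p)+p-m'.$$

Throughout, $X=YY^T$ and $Z_U=UY^T+YU^T$.

Consider a $C^2$ objective $\Phi(Y)$ under the constraints of (BM). Its Lagrangian is $\Lambda(Y)=\Phi(Y)-\lambda^T(\mathcal A(X)-b)$. A pair $(Y,\lambda)$ is **$(\varepsilon_1,\varepsilon_2)$-critical** if:

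- $X\in\mathcal X$, $\lambda_i\ge0$ for inequalities, and $\lambda_i=0$ for inactive constraints;
- $\|\nabla\Lambda(Y)\|\le\varepsilon_1$;
- $\nabla^2\Lambda(Y)[U,U]\ge-\varepsilon_2\|U\|^2$ whenever $Z_U\perp\mathcal L(X)$.

The pair, or $Y$ itself, is **2-critical** if this holds with $\varepsilon_1=\varepsilon_2=0$. This is the definition in [C]. A feasible $Y$ is **spurious** if $X$ is not optimal for (SDP). It is **$\ell$-regular**, for $\ell>0$, if $\|AY\|\ge\ell\|A\|$ for all $A\in\mathcal L(X)$. This is a quantitative form of the linear independence constraint qualification (LICQ). For Max-Cut it holds with $\ell=1$.

**Generic costs.** Boumal, Voroninski and Bandeira [BVB] excluded spurious 2-critical points for almost every $C$ when $\tau(p)>m$, for regular equality constraints. Cifuentes [C] did so for arbitrary constraints when $\tau(p)>m'$, with an exceptional set of codimension at least $\tau(p)-m'$. Waldspurger and Waters [WW] reached $\tau(p)+p>m$ and proved it optimal. Their theorem requires equality constraints, compact $\mathcal X$, and LICQ at every feasible $Y$.

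**Worst-case costs.** For (BM) itself, genericity cannot be dropped. Max-Cut has spurious local minima up to $p=n/2$ [OSV]; see also [BBJN].

**Approximate critical points.** The general polynomial guarantees at width near $\sqrt{2m}$ perturb the data randomly. The results of [BBJN, PJB] need $\tau(p)$ to exceed $m$ by a logarithmic factor. The best result I know is that of Cifuentes and Moitra [CM]. It needs $\tau(p)>(1+\eta)m$ for a fixed $\eta>0$, and its exponent grows like $1/\eta$. It assumes equality constraints, compactness and LICQ. It also needs either a nearly feasible starting point or a random perturbation of $\mathcal A$.

## 2. Results

The first theorem concerns the unmodified method.

**Theorem 1.** Suppose $k\ge1$, that is, $\tau(p)+p>m'$. The set $\mathcal B$ of costs for which (BM) has a spurious 2-critical point or a spurious local minimizer is semialgebraic, of codimension at least $k$ in $\mathbb S^n$.

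This contains the main theorem of [C] and the positive theorem of [WW], and it raises the codimension bound of [C] by $p$. It also covers local minimizers that have no Lagrange multipliers, which [C] does not exclude.

The next two theorems are the main results. They hold for **every** cost.

**Theorem 2.** Let $C\in\mathbb S^n$ and $\mu>0$ be arbitrary, suppose $\tau(p)+p>m'$, and put
$$\Phi_\mu(Y)=\langle C,YY^T\rangle-\tfrac\mu2\|Y^TY\|^2 .$$

**(a)** If $(Y,\lambda)$ is 2-critical for $\Phi_\mu$, then $C-\mathcal A^*\lambda\succeq0$ and $\langle C,X\rangle-b^T\lambda=\mu\|X\|^2$. Thus $(X,\lambda)$ is primal–dual feasible for (SDP), with duality gap exactly $\mu\|X\|^2$.

**(b)** Let $\theta>0$, let $(Y,\lambda)$ be $(\mu\theta^3/2,\ \mu\theta^2)$-critical for $\Phi_\mu$, and let $Y$ be $\ell$-regular. Put $S=C-\mu X-\mathcal A^*\lambda$. Then for all $X'\in\mathcal X$,
$$\langle C,X-X'\rangle\le\mu\|X\|^2+\frac{\mu\theta^3}{4}\|Y\|+\theta^2\Big(\frac\mu2+\frac{3\|S\|_{\rm op}}{\ell^2}\Big)\operatorname{tr}X'.$$

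**(c)** If $\tau(p)>m'+1$, which requires at most one more column, then every 2-critical point of $\langle C,YY^T\rangle+\mu\det(Y^TY)^2$ gives an exactly optimal $X$.

In (b), $\|S\|_{\rm op}$ is controlled because regularity gives $\|\mathcal A^*\lambda\|\le(\|(C-\mu X)Y\|+\|SY\|)/\ell$.

A penalty formulation removes the regularity assumption. Suppose only that we know a bound on the trace of some optimal solution $X^*$. After rescaling,

$$\operatorname{tr}X^*\le1,\qquad\|C\|_{\rm op}\le1,\qquad\|\mathcal A(Z)\|\le\|Z\|\quad(Z\in\mathbb S^n).\tag{1}$$

Define the violations $r_i(X)=|\langle A_i,X\rangle-b_i|$ for equalities, $r_i(X)=(b_i-\langle A_i,X\rangle)_+$ for inequalities, and $r_0(X)=(\operatorname{tr}X-1)_+$. Put $A_0=I$ and
$$\bar m=\dim\operatorname{span}\{A_0,\dots,A_m\}\le m+1.$$
For Max-Cut, $\bar m=m=n$.

**Theorem 3.** Assume (1), $\tau(p)+p>\bar m$ and $0<\varepsilon\le\frac12$. On $\mathbb R^{n\times p}$ define
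$$F(Y)=\langle C,X\rangle-\frac\varepsilon2\|X\|^2+\varepsilon^{-3}\sum_{i=0}^mr_i(X)^3 .$$
Every $Y$ with $\|\nabla F(Y)\|\le\varepsilon^{11/2}/250$ and $\lambda_{\min}(\nabla^2F(Y))\ge-\varepsilon^4/25$ satisfies
$$\langle C,X\rangle\le\langle C,X^*\rangle+14\varepsilon,\qquad\max_ir_i(X)\le3\varepsilon .$$
Gradient and negative-curvature steps started at $Y=0$ reach such a point in $O(\varepsilon^{-21})$ iterations, with an absolute implied constant.

The tolerances and the iteration count do not depend on $n$, $m$ or $p$. Compared with [CM], Theorem 3 removes the factor $1+\eta$, the randomness, LICQ and the feasible start, and it allows inequalities. It provides a polynomial guarantee for arbitrary SDPs, as hoped for in [C].

Theorems 2 and 3 also apply to programs with several PSD variables. One regards these as diagonal blocks of a single matrix, which adds no constraints. The resulting cost is not generic, but genericity is no longer needed.

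The last theorem gives lower bounds.

**Theorem 4.**

**(a)** For all $p\ge1$ and $0\le k<\tau(p)$, there is a compact $\mathcal X$, defined by $\tau(p)+p-k$ independent equalities, for which $\mathcal B$ has codimension exactly $k$. For $k=0$, the conclusions of Theorems 2(a), 2(b) and 3 fail on this example.

**(b)** There is $c>0$ such that, for all large even $p$, there are a compact $\mathcal X\subset\mathbb S^{p+1}$ with $k=1$ and a cost $\bar C$ with $\|\bar C\|=1$ having the following property. Let $C=\bar C+\nu G$, where $0<\nu\le1/(2p^2)$ and $G$ is symmetric with independent $N(0,1)$ entries on and above the diagonal. With probability at least $0.99$, (BM) has an $(e^{-cp},e^{-cp})$-critical pair whose cost exceeds the optimum by at least $1$. Its factor is $1/(3\sqrt p)$-regular and satisfies $\|Y\|^2\le4p$.

So at the sharp width, random perturbation can require exponentially small tolerances, while the concave term requires only polynomially small ones.

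**Credit for ideas.** The link between spurious points and faces of $\mathcal X$ is due to Burer and Monteiro [BM] for local minimizers (see also [ZL]), and to [B, BVB] for 2-critical points. It also underlies [WW]. Boumal [B] showed that exact 2-critical points of a strongly concave objective are KKT points of the lifted problem, for block-diagonal identity constraints and $\tau(p)>m$. Theorem 2(a) extends that observation, and Theorem 2(c) modifies the determinant penalty of [BM]. The main new step is to use concavity quantitatively, in place of randomness (Lemma 7).

## 3. Directions of negative curvature

If $\Phi(Y)=\varphi(YY^T)$ and $S=\nabla\varphi(X)-\mathcal A^*\lambda$, Taylor expansion gives

$$\nabla\Lambda=2SY,\qquad\tfrac12\nabla^2\Lambda[U,U]=\langle S,UU^T\rangle+\tfrac12\nabla^2\varphi(X)[Z_U,Z_U].\tag{2}$$

For a critical pair and $X'\in\mathcal X$, we have $\lambda^T\mathcal A(X)=\lambda^Tb\le\lambda^T\mathcal A(X')$. Hence

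$$\langle\nabla\varphi(X),X-X'\rangle\le\langle S,X-X'\rangle.\tag{3}$$

In particular, a 2-critical point of (BM) with $S\succeq0$ is not spurious.

Write $\sigma(Y)=\min_{\|z\|=1}\|Yz\|$.

**Lemma 5.** Suppose $\sigma=\sigma(Y)>0$. Write $Y=QR$ with $Q^TQ=I_p$ and $R$ invertible. Let $w$ be a unit vector orthogonal to the range of $Y$. For $(B,z)\in\mathbb S^p\times\mathbb R^p$, put
$$U=(\tfrac12QB+wz^T)R^{-T}.$$
Then:

1. $Z_U=QBQ^T+w(Qz)^T+(Qz)w^T$, and these matrices form a space of dimension $\tau(p)+p$;
2. $\|Z_U\|^2\ge2\sigma^2\|U\|^2$;
3. if $T\in\mathbb S^n$ and $TY=0$, then $\langle T,UU^T\rangle=(w^TTw)\|R^{-1}z\|^2$.

*Proof.* We have $UY^T=\frac12QBQ^T+w(Qz)^T$, which gives the formula for $Z_U$. Its three terms are orthogonal, so $\|Z_U\|^2=\|B\|^2+2\|z\|^2$. This proves item 1. Since $\|R^{-1}\|_{\rm op}=1/\sigma$, we have $\|U\|^2\le\sigma^{-2}(\|B\|^2/4+\|z\|^2)$, which proves item 2. Item 3 follows from $TQ=0$. ∎

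For $X\in\mathcal X$, define
$$D(X)=\{Z\in\mathbb S^n:\operatorname{range}Z\subset\operatorname{range}X,\ Z\perp\mathcal L(X)\}.$$
Equivalently, $Z\in D(X)$ if and only if $X\pm tZ\in\mathcal X$ for all small $t$. Note that $\dim D(X)\ge\tau(\operatorname{rank}X)-m'$.

**Lemma 6.** Let $\varphi$ be concave and $C^2$, and let $(Y,\lambda)$ be 2-critical for $\varphi(YY^T)$. If $S\not\succeq0$, then $\operatorname{rank}Y=p$, and $D(X)$ contains a subspace of dimension at least $k$ on which $\nabla^2\varphi(X)[Z,Z]=0$.

*Proof.* Let $w$ be a unit eigenvector of $S$ with negative eigenvalue. Since $SY=0$, it is orthogonal to the range of $Y$. If $Yz=0$ for some $z\ne0$, then $U=wz^T$ has $Z_U=0$ and $\langle S,UU^T\rangle<0$. This contradicts 2-criticality, so $\operatorname{rank}Y=p$.

In Lemma 5, the pairs $(B,z)$ with $Z_U\perp\mathcal L(X)$ form a space of dimension at least $k$. On this space both Hessian terms in (2) are nonpositive, and their sum is nonnegative. So both vanish. By Lemma 5(3), $z=0$. Hence $Z_U=QBQ^T\in D(X)$. ∎

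The quantitative version has no dependence on the dimensions or on the conditioning of the constraints.

**Lemma 7.** Let $\mathcal L\subset\mathbb S^n$ be a subspace with $\dim\mathcal L<\tau(p)+p$. Let $S\in\mathbb S^n$ and $\mu,\theta>0$. Suppose that $\sigma(Y)>\theta$, that $\|SY\|\le\mu\theta^3/4$, and that

$$\langle S,UU^T\rangle-\tfrac\mu2\|Z_U\|^2\ge-\tfrac12\mu\theta^2\|U\|^2\qquad\text{whenever }Z_U\perp\mathcal L.\tag{4}$$

Then $S\succeq-\frac12\mu\theta^2I$.

*Proof.* Let $\Pi=QQ^T$ and $T=(I-\Pi)S(I-\Pi)$. Then $\|S\Pi\|_{\rm op}=\|SYR^{-1}\|_{\rm op}\le\mu\theta^2/4$. Since $S-T=S\Pi+\Pi S(I-\Pi)$, we get
$$\|S-T\|_{\rm op}\le\tfrac12\mu\theta^2 .$$
It therefore suffices to prove $T\succeq0$.

Suppose $T$ has a unit eigenvector $w$ with negative eigenvalue. Since $TY=0$, Lemma 5 applies to $w$. By the dimension assumption, it gives $U\ne0$ with $Z_U\perp\mathcal L$ and $\langle T,UU^T\rangle\le0$. For this $U$, the left side of (4) is at most
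$$\big(\tfrac12\mu\theta^2-\mu\,\sigma(Y)^2\big)\|U\|^2<-\tfrac12\mu\theta^2\|U\|^2 .$$
This contradicts (4). ∎

## 4. Proof of Theorem 1

We use standard facts about semialgebraic sets [BCR]: quantifier elimination, finite partition into smooth semialgebraic manifolds, and the fibre dimension inequality. The normal-bundle count below is in the spirit of [DL].

The set $\mathcal B$ is semialgebraic by quantifier elimination. Partition $\mathcal X_p=\{X\in\mathcal X:\operatorname{rank}X\le p\}$ into finitely many smooth semialgebraic manifolds $M$, and put
$$\mathcal N=\bigcup_M\{(X,C):X\in M,\ C\perp T_XM\}.$$
Each normal bundle has dimension $\tau(n)$, so $\dim\mathcal N\le\tau(n)$. We show that the fibre $\mathcal N_C=\{X:(X,C)\in\mathcal N\}$ has dimension at least $k$ for every $C\in\mathcal B$. It follows that $\dim\mathcal B+k\le\tau(n)$, which is the theorem.

**Case 1: a spurious 2-critical point.** By (3), $S\not\succeq0$. Lemma 6 gives $\dim D(X)\ge k$.

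Let $X'=X+Z$ with $Z\in D(X)$ small. Then $X'\in\mathcal X_p$, $SX'=0$, and the constraints active at $X$ remain active. So $C=S+\mathcal A^*\lambda$ is a linear combination of matrices $ww^T$ with $w\in\ker X'$ and matrices $A_i$ active at $X'$. Each of these, viewed as a linear function on $\mathcal X$, is minimized at $X'$. Each is therefore orthogonal to the manifold $M$ through $X'$. Hence $X'\in\mathcal N_C$, and $\dim\mathcal N_C\ge k$.

**Case 2: a spurious local minimizer $Y$.** First, $X$ is a local minimizer on $\mathcal X_p$. Otherwise there are $Y_jY_j^T\to X$ in $\mathcal X_p$ with smaller cost. A subsequence of the $Y_j$ converges to a factor $Y'$ of $X$, and $Y=Y'O$ for some orthogonal $O$. Then $Y_jO\to Y$, a contradiction.

It follows that $C\perp D(X)$. So $X+Z$ is also a local minimizer on $\mathcal X_p$ for all small $Z\in D(X)$, and it lies in $\mathcal N_C$. It remains to prove that $d=\dim D(X)$ is at least $k$.

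Suppose $d\le k-1$. Choose $X_1\in\mathcal X$ with smaller cost than $X$, and let $X_t=(1-t)X+tX_1$ for $0\le t\le 1$. Let $\pi$ be the orthogonal projection onto $D(X)$, and put
$$K_t=\{W\in\mathcal X:\ \pi W=\pi X_t,\ \langle C,W\rangle=\langle C,X_t\rangle\}.$$
This closed convex set contains no line. It is therefore the convex hull of its extreme points plus its recession cone [R, Theorem 18.5]. Let $N=\tau(n)+1$. By Carathéodory's theorem, $X_t$ has such a representation in which some extreme point $E_t$ has weight at least $1/N$. Thus
$$X_t=\tfrac1NE_t+(1-\tfrac1N)E_t',\qquad E_t'\in K_t.$$

Since $E_t$ is extreme, no nonzero $Z\in D(E_t)$ satisfies both $\pi Z=0$ and $\langle C,Z\rangle=0$. Hence
$$\tau(\operatorname{rank}E_t)\le m'+d+1\le\tau(p)+p<\tau(p+1),$$
and $E_t\in\mathcal X_p$.

The matrices $E_t,E_t'$ are PSD with bounded trace. Along a sequence $t\to0$ they converge to some $E,E'\in K_0$ with $X=\frac1NE+(1-\frac1N)E'$. This identity gives $E-X\in D(X)$. Also $\pi(E-X)=0$, so $E=X$. Thus points $E_t\in\mathcal X_p$ of strictly smaller cost converge to $X$, a contradiction. ∎

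## 5. Proof of Theorem 2

Since $\|Y^TY\|=\|X\|$, parts (a) and (b) concern $\varphi(X)=\langle C,X\rangle-\frac\mu2\|X\|^2$. Here $S=C-\mu X-\mathcal A^*\lambda$ and $\nabla^2\varphi[Z,Z]=-\mu\|Z\|^2$.

**(a)** Since $k\ge1$, Lemma 6 forces $S\succeq0$. Hence $C-\mathcal A^*\lambda\succeq\mu X\succeq0$. The gap formula is the identity $\langle S,X\rangle=0$.

**(b)** We claim that

$$S\succeq-\theta^2\big(\mu/2+3\|S\|_{\rm op}/\ell^2\big)I.\tag{5}$$

By (2), we have $\|SY\|\le\mu\theta^3/4$, and (4) holds with $\mathcal L=\mathcal L(X)$. If $\sigma(Y)>\theta$, Lemma 7 gives (5).

Otherwise choose a unit $z$ with $\|Yz\|\le\theta$. We may assume that the least eigenvalue of $S$ is $-\beta<0$, with unit eigenvector $w$. Let $V=AY$, with $A\in\mathcal L(X)$, be the orthogonal projection of $wz^T$ onto $\mathcal L(X)Y$. Then
$$\|V\|^2=\langle wz^T,V\rangle=w^TAYz\le\theta\|A\|\le\theta\|V\|/\ell,$$
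so $\|V\|\le\theta/\ell$. The matrix $U=wz^T-V$ satisfies $\|U\|\le1$ and $Z_U\perp\mathcal L(X)$. By (4),
$$-\tfrac12\mu\theta^2\le\langle S,UU^T\rangle=-\beta+2\beta\|V\|^2+\langle S,VV^T\rangle\le-\beta+3\|S\|_{\rm op}\theta^2/\ell^2 .$$
This proves (5).

By (3) and $\langle X,X'\rangle\ge0$,
$$\langle C,X-X'\rangle\le\mu\|X\|^2+\langle SY,Y\rangle-\langle S,X'\rangle .$$
The bound on $\|SY\|$ and (5) complete the proof.

**(c)** Suppose $\operatorname{rank}Y=p$. Since $\tau(p)>m'+1$, there is a nonzero traceless $B\in\mathbb S^p$ with $YBY^T\perp\mathcal L(X)$. Along the curve $Y(I+tB)^{1/2}$, the Lagrangian is an affine function of $t$ plus
$$\mu\det(Y^TY)^2\det(I+tB)^2=\mu\det(Y^TY)^2\big(1-t^2\|B\|^2+O(t^3)\big).$$
Its second derivative at $0$ is negative. Since $\nabla\Lambda(Y)=0$, this derivative equals $\nabla^2\Lambda[U,U]$ for $U=YB/2$. But $Z_U=YBY^T\perp\mathcal L(X)$, contradicting 2-criticality.

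So $\operatorname{rank}Y<p$. The nonnegative function $\det(Y^TY)$ then vanishes at $Y$ together with its gradient. Its square therefore has zero gradient and zero Hessian there, and $(Y,\lambda)$ is 2-critical for (BM). Lemma 6 gives $C-\mathcal A^*\lambda\succeq0$, and (3) gives optimality. ∎

## 6. Proof of Theorem 3

Let $H(X)=\sum_{i=0}^mr_i(X)^3$ and $\rho=H(X)^{1/3}\ge\max_ir_i(X)$. The function $H$ is convex and $C^2$, with
$$\nabla^2H(X)[Z,Z]=6\sum_{i=0}^mr_i(X)\langle A_i,Z\rangle^2 .$$
We have $H(X^*)=0$. Also $H(0)\le1$ by (1), because $r_0(0)=0$ and $r_i(0)\le|\langle A_i,X^*\rangle|$.

Put $S=C-\varepsilon X+\varepsilon^{-3}\nabla H(X)$. As in (2), $\nabla F=2SY$ and

$$\tfrac12\nabla^2F[U,U]=\langle S,UU^T\rangle-\tfrac\varepsilon2\|Z_U\|^2+3\varepsilon^{-3}\sum_{i=0}^mr_i(X)\langle A_i,Z_U\rangle^2.\tag{6}$$

Set $\theta=\varepsilon^{3/2}/5$. The hypotheses say that $\|SY\|\le\varepsilon\theta^3/4$ and that (6) is at least $-\frac12\varepsilon\theta^2\|U\|^2$ for all $U$.

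**Step 1: the trace $t=\operatorname{tr}X$ is less than $3$.** By convexity,
$$\langle\nabla H(X),X\rangle\ge H(X)-H(0)\ge(t-1)_+^3-1.$$
Since $\langle S,X\rangle\le\|SY\|\,\|Y\|\le\sqrt t$, we obtain

$$(t-1)_+^3\le1+\varepsilon^3(t+\varepsilon t^2+\sqrt t).\tag{7}$$

For $t\ge3$, the left side is at least $8t^2/9$ and the right side is less than $t^2/2$. So $t<3$.

**Step 2: $S\succeq-(\varepsilon+\rho)I$.** If $\sigma(Y)>\theta$, apply Lemma 7 with $\mu=\varepsilon$ and $\mathcal L=\operatorname{span}\{A_0,\dots,A_m\}$. Condition (4) holds because the last term of (6) vanishes when $Z_U\perp\mathcal L$.

Otherwise choose a unit $z$ with $\|Yz\|\le\theta$, and let $U=wz^T$ for an arbitrary unit vector $w$. Then $\|Z_U\|\le2\theta$ and $|\operatorname{tr}Z_U|\le2\theta$. So $\sum_{i=0}^m\langle A_i,Z_U\rangle^2\le8\theta^2$, and (6) gives
$$w^TSw\ge-\tfrac12\varepsilon\theta^2-24\rho\,\theta^2\varepsilon^{-3}\ge-\varepsilon-\rho .$$

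**Step 3: near-optimality.** The convex function $\langle C,\cdot\rangle+\varepsilon^{-3}H$ has gradient $S+\varepsilon X$ at $X$. Hence
$$\begin{aligned}\langle C,X-X^*\rangle+(\rho/\varepsilon)^3&\le\langle S+\varepsilon X,\,X-X^*\rangle\\&\le\langle S,X\rangle-\langle S,X^*\rangle+\varepsilon\|X\|^2\\&\le\varepsilon+(\varepsilon+\rho)+9\varepsilon .\end{aligned}$$
Since $\langle C,X-X^*\rangle\ge-4$, the ratio $u=\rho/\varepsilon$ satisfies $u^3\le9.5+u/2$. So $u<3$. The same display then gives $\langle C,X-X^*\rangle\le14\varepsilon$.

**Step 4: the iteration count.** The inequality $F(Y)\le F(0)$ also implies (7). On this sublevel set we therefore have $\|Y\|^2<3$ and $-6\le F\le\varepsilon^{-3}$.

On the ball $\|Y\|\le3$, both $\nabla F$ and $\nabla^2F$ are $L$-Lipschitz, with $L=c_0\varepsilon^{-3}$ for an absolute constant $c_0\ge1$. Indeed, by (1), the norm of $r=(r_i)$ and the derivatives of the quadratic map $Y\mapsto(\langle A_i,YY^T\rangle)_{i=0}^m$ are bounded there by absolute constants. As a function of these $m+1$ coordinates, $\sum r_i^3$ has gradient of norm at most $3\|r\|^2$, and its Hessian $6\operatorname{diag}(r)$ is $6$-Lipschitz. The other two terms of $F$ have derivatives bounded by absolute constants.

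Put $g=\varepsilon^{11/2}/250$ and $h=\varepsilon^4/25$. Starting from $Y=0$, repeat the following until neither case applies.

- If $\|\nabla F\|>g$, move a distance $g/L$ along $-\nabla F$. This decreases $F$ by at least $g^2/(2L)$.
- Otherwise, if some unit $U$ has $\nabla^2F[U,U]<-h$, choose its sign so that $\langle\nabla F,U\rangle\le0$ and move by $(h/L)U$. This decreases $F$ by at least $h^3/(2L^2)-h^3/(6L^2)=h^3/(3L^2)$.

Each step starts in the sublevel set and has length at most $1$, so it stays in the ball. Each step decreases $F$ by $\Omega(\varepsilon^{18})$. The process therefore stops after $O(\varepsilon^{-21})$ steps. Each step takes polynomially many arithmetic operations in $n,m,p$. ∎

## 7. Proof of Theorem 4

Index $\mathbb R^{p+1}$ by $0,\dots,p$, and write $E_{ij}=e_ie_j^T$.

### Part (a)

Let $\mathcal V$ be a $k$-dimensional space of traceless matrices in $\mathbb S^p$. Put
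$$\mathcal X=\Big\{x\oplus W\succeq0:\ x+\operatorname{tr}W=1,\ \ W-\tfrac{\operatorname{tr}W}{p}I_p\in\mathcal V\Big\}.$$
This set is compact. The defining affine space has dimension $k+1$, so it is cut out by $\tau(p+1)-k-1=\tau(p)+p-k$ independent equalities.

Let $X_0=0\oplus I_p/p=Y_0Y_0^T$. Near $X_0$ the block $W$ is invertible, so every feasible matrix of rank at most $p$ lies in $X_0+(0\oplus\mathcal V)$.

Suppose that the lower block $C'$ of $C$ is orthogonal to $\mathcal V$, and that $C_{00}<\operatorname{tr}C'/p$. Then $Y_0$ is a local minimizer. It is spurious, because $E_{00}$ is feasible and has smaller cost. These costs form a set of codimension $k$. Together with Theorem 1, this proves the first claim.

LICQ holds at $Y_0$. Indeed, if $A\in\mathcal L(X_0)$ and $AY_0=0$, then $A$ is a multiple of $E_{00}$. It is also orthogonal to $E_{00}-X_0$, so $A=0$. Hence these local minimizers are also 2-critical.

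Now take $k=0$ and $C=-E_{00}$. Then $X_0$ is isolated in $\mathcal X_p$ and has optimality gap $1$. So $Y_0$ is 2-critical for every $C^2$ objective $\varphi(YY^T)$, and Theorems 2(a) and 2(b) fail for small $\mu$ and $\theta$.

For Theorem 3, scale the constraints so that (1) holds, and note that $\bar m=\tau(p)+p$. The factors of $X_0$ form a compact, isolated part of the zero set of $H(YY^T)$. Also $\varepsilon^3F\to H(YY^T)$ locally uniformly as $\varepsilon\to0$. So $F$ has local minimizers approaching these factors, and their optimality gap tends to $1$.

### Part (b)

Let $p\ge4$ be even and $q=p-2$. For $j\ge3$, let $a(j)\in\{1,2\}$ have the parity of $j$. Take $\bar C=-E_{00}$, and define $\mathcal X$ by $X\succeq0$ and

$$\begin{gathered}X_{ij}=0\ \ (1\le i<j\le p),\qquad X_{01}=X_{02}=0,\qquad X_{00}+X_{11}+X_{22}=2q+2,\\ X_{jj}=1+X_{a(j)a(j)},\qquad-X_{jj}\le X_{0j}\le X_{jj}\qquad(3\le j\le p).\end{gathered}$$

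This set is compact. There are $\tau(p)+1$ equalities. Since $X_{jj}\ge1$ for $j\ge3$, at most $q$ inequalities are active at once.

For a sign vector $s=(s_3,\dots,s_p)$, put $u_j=e_j+s_je_0$ and $v=e_0-\sum_js_je_j$. With sums over $3\le j\le p$, define

$$\begin{aligned}X_s&=E_{11}+E_{22}+2\textstyle\sum_ju_ju_j^T,\\ W_s&=E_{11}+E_{22}+\textstyle\sum_ju_ju_j^T-pE_{00},\\ \Delta_s&=E_{11}-E_{22}+\textstyle\sum_j(-1)^{j+1}u_ju_j^T.\end{aligned}$$

Both $X_s$ and $X_s-W_s$ are feasible. The matrix $X_s$ has rank $p$, kernel $\mathbb Rv$, and trace at most $4p$. Its nonzero eigenvalues are at least $1$. Fix a factor $Y$ of $X_s$.

The active inequalities at $X_s$ are $X_{jj}-s_jX_{0j}\ge0$. A solution of the active equations is determined by the two free entries $X_{11},X_{22}$. Hence
$$\mathcal L(X_s)^\perp=\operatorname{span}\{W_s,\Delta_s\}.$$
In particular $m'=\tau(p)+p-1$, so $k=1$. Direct computation gives
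$$\Delta_sv=0,\quad v^TW_sv=-p,\quad\|W_s\|^2=3p,\quad\|\Delta_s\|^2=p+2q,\quad\langle\bar C,W_s\rangle=2,\quad\langle\bar C,\Delta_s\rangle=0.$$

**Regularity.** Write $A\in\mathcal L(X_s)$ as $A=\alpha\,vv^T/\|v\|^2+A'$ with $v^TA'v=0$. Since $\sigma(Y)\ge1$, we have $\|A'\|^2\le2\|AY\|^2$. From $A\perp W_s$ and $\|v\|^2=p-1$ we get $|\alpha|\le\sqrt{3p}\,\|A'\|$. Hence $\|A\|^2\le2(1+3p)\|AY\|^2\le9p\|AY\|^2$.

**Claim.** If $\|C'-\bar C\|\le1/p$, then $X_s$ has optimality gap at least $1$ for the cost $C'$. If also $C'\perp\Delta_s$, then $Y$ is 2-critical for $C'$.

To prove the claim, note that the gap is at least $\langle C',W_s\rangle\ge2-\sqrt{3p}/p\ge1$. Now assume $C'\perp\Delta_s$. Put $\gamma=\langle C',W_s\rangle/p\ge1/p$ and $S=-\gamma vv^T$. Then $SY=0$, and $C'-S$ is orthogonal to both $W_s$ and $\Delta_s$. So $C'-S=\mathcal A^*\lambda$, with $\lambda$ supported on the active constraints. Comparing the $(0,j)$ entries shows that the multiplier of $X_{jj}-s_jX_{0j}\ge0$ is $2(\gamma-s_jC'_{0j})$, which is nonnegative.

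If $Z_U\perp\mathcal L(X_s)$, then $v^TZ_Uv=0$ forces $Z_U\in\mathbb R\Delta_s$. Hence $YU^Tv=Z_Uv=0$, so $U^Tv=0$ and $\langle S,UU^T\rangle=0$. This proves the claim.

**Choice of signs.** We use a second-moment argument, as in random number partitioning [KKLO]. We have $\langle G,\Delta_s\rangle=2\sqrt q\,(\xi_s-\zeta)$, where
$$\xi_s=\frac1{\sqrt q}\sum_{j=3}^p(-1)^{j+1}s_jG_{0j},\qquad\zeta=\frac1{2\sqrt q}\sum_{j=1}^p(-1)^jG_{jj}.$$
The $\xi_s$ are jointly Gaussian and standard, with correlations $s\cdot s'/q$. The variable $\zeta$ is independent of them and has variance at most $1$. So $|\zeta|\le3$ with probability at least $0.997$.

Fix $\kappa>0$ so small that every standard bivariate Gaussian density with correlation in $[-\kappa,\kappa]$ is at most $1.001$ times the product density on $[-4,4]^2$. By Hoeffding's inequality and a union bound, there are $N=\lfloor e^{\kappa^2q/4}\rfloor$ sign vectors with $|s\cdot s'|\le\kappa q$ for all distinct pairs. Fix such a family.

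Let $\delta=N^{-1/2}$, and condition on a value of $\zeta$ in $[-3,3]$. Let $J$ count the vectors in the family with $|\xi_s-\zeta|\le\delta$. Then $\mathbb EJ\ge c_1\sqrt N$ for an absolute $c_1>0$, and
$$\operatorname{Var}J\le\mathbb EJ+0.001(\mathbb EJ)^2 .$$
By Chebyshev's inequality, $\Pr(J=0)\le0.001+o(1)$. Also $\|G\|\le2p$ with probability $1-o(1)$. So for large $p$, with probability at least $0.99$, we have $\|C-\bar C\|\le1/p$ and $|\xi_s-\zeta|\le\delta$ for some $s$.

For this $s$, let $C'$ be the orthogonal projection of $C$ onto $\Delta_s^\perp$. Then $\|C'-\bar C\|\le1/p$ and $\|C-C'\|\le2\nu\delta$. By the claim, some pair $(Y,\lambda)$ is 2-critical for $C'$, and $X_s$ has gap at least $1$ for $C$. By (2), the same pair is $(8\nu\delta\sqrt p,\ 4\nu\delta)$-critical for $C$. For large $p$, both tolerances are at most $e^{-cp}$ with $c=\kappa^2/10$. ∎

## 8. Scope

Theorems 2 and 3 change the objective. By [OSV], some change is necessary for a statement about every cost.

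Theorem 3 is polynomial in $1/\varepsilon$, not in $\log(1/\varepsilon)$, and I have not optimized its exponent. It does not claim to beat convex solvers in running time. Its content is that any method that finds an approximate second-order point of one explicit low-rank function approximately solves the SDP.

Theorem 4(b) uses inequality constraints and has $k=1$. I do not determine whether random perturbation alone gives polynomial tolerances when $m<\tau(p)\le(1+o(1))m$.
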